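\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hyperindex,breaklinks]{hyperref}
\newcommand{\VAPS}{\mathrm{VAPS_G}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\oo}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{1}
\title[Apolar schemes and isotropic subspaces]{Apolar schemes to powers of quadrics and isotropic spaces of harmonic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapustka, Kapustka and Ranestad used computer algebra to describe the varieties of length ten schemes apolar to the cube of a ternary quadric and to the square of a quaternary quadric. We derive both descriptions by hand from one criterion in linear algebra. The first variety is the tangent developable of a rational normal curve of degree $20$. The second has three singular five-dimensional components, and here the original statement needs correcting. In particular, the degrees are $31944$, $3536$ and $3536$.
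\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $T=\CC[y_0,\dots,y_n]$ act on $\CC[x_0,\dots,x_n]$ by differentiation, and write $f^\perp\subset T$ for the annihilator of a form $f$. A finite scheme $\Gamma\subset\PP^n$ is \emph{apolar} to $f$ if $I_\Gamma\subset f^\perp$. We take $f=q^r$, where $q$ is a quadric of rank $n+1$, and consider schemes of length $N=\binom{n+r}{n}$. The variety $\VAPS(q^r,N)$ is the closure of the set of their spaces of equations $I_{\Gamma,r+1}$ in the Grassmannian of subspaces of $H=(q^r)^\perp_{r+1}$. It carries the reduced structure and the Pl\"ucker embedding.

For $(n,r)=(2,2)$ this variety is the Mukai--Umemura threefold \cite{MU,Mu}. The cases $(2,3)$ and $(3,2)$, in which $N=10$, were studied by G.~Kapustka, M.~Kapustka and K.~Ranestad \cite{KKR}. Their proofs, the only ones we know of, rest on Macaulay2. In the quaternary case they unfold an ideal with fifty parameters, decompose the resulting scheme by machine, analyse polarity and unsaturated limit ideals, and compute the degrees by machine. We give short proofs that need none of these steps.

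The ternary result is \cite[Theorem 1.4]{KKR}.

\begin{theorem}\label{ternary}
If $q$ is a ternary quadric of rank three, then $\VAPS(q^3,10)$ is the tangent developable of a rational normal curve of degree $20$.
\end{theorem}

In the quaternary case let $Q\simeq\PP^1\times\PP^1$ be the quadric inverse to $q$, and identify $\GG(10,H)$ with $\GG(6,H^*)=\GG(6,16)$. Let $P^k_Q(3,3)$ be the bundle of principal parts of order $k$ of $\oo_Q(3,3)$, and let
$$\mathcal E=P^3_Q(3,3)^*/P^1_Q(3,3)^*,$$
a bundle of rank seven. On any Grassmann bundle over $Q$ we write $\pi$ for the projection and $\U$ for the universal subbundle. The main result is the following corrected form of \cite[Theorem 1.5]{KKR}.

\begin{theorem}\label{main}
If $q$ is a quaternary quadric of rank four, then $\VAPS(q^2,10)$ has exactly three irreducible components $V(0),V(1),V(2)$. They have dimension five and are not normal. The last two are exchanged when the rulings of $Q$ are exchanged.
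\begin{enumerate}
\item The bundle $\pi^*P^1_Q\otimes\wedge^2\U^*$ on $\GG(3,\mathcal E)$ has a section whose zero scheme $\V_{22}$ is integral and maps bijectively and birationally onto $V(0)$. The degree of $V(0)$ is $31944$.
\item There are a symplectic bundle $(E_6,\varphi)$ on $Q$, filtered with quotients $\oo(-2,3)$, $4\oo$, $\oo(2,-3)$, and a Lagrangian subbundle
$$V_3\simeq\oo(-2,3)\oplus2\oo(0,-2),$$
such that the normalization of $V(1)$ is the Lagrangian degeneracy locus
$$\{\dim(\U\cap\pi^*V_3)\ge2\}\subset LG_\varphi(3,E_6).$$
The degree of $V(1)$, and of $V(2)$, is $3536$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{corrections}
The statement in \cite{KKR} (version of September 2024) does not hold as printed. Theorem \ref{main} differs from it in three ways.
\begin{itemize}
\item The degrees given there are $2560$ and $3392$. Our computations are written out in full, and Remark \ref{check} adds a second computation of the first degree and locates a discrepancy in the other.
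\item The components are said there to be isomorphic to the two loci. They are birational to them but not isomorphic, as we show in Section \ref{global}. The failure of injectivity for $V(1)$ is already noted in a remark in \cite[\S6.2]{KKR}.
\item The bundle $E_6$ is given there as the direct sum of its three quotients. The bundle that we find is a nonsplit extension.
\end{itemize}
\end{remark}

The method is as follows. The space $H$ has an invariant symmetric pairing, so each $X\in\mathfrak{so}_{n+1}$ gives a skew form $\langle Xu,v\rangle$ on it. Up to an open condition, apolar schemes are the subspaces on which all these forms vanish. In the quaternary case there are six forms, and the three components come from one equation $ZJZ=0$ for a $3\times3$ Hankel matrix $Z$.

Several ingredients are borrowed. Mukai \cite{Mu} described varieties of sums of powers of ternary forms by nets of skew forms, and Hitchin \cite{Hi} studied the Mukai--Umemura threefold through the forms $\langle Xu,v\rangle$. The use of commuting multiplication operators in Proposition \ref{criterion} is standard \cite{Mo,BCMT}. That $H$ consists of the harmonic forms is in \cite{Fl1}. Lemma \ref{meets} adapts the arguments of Reznick \cite{Re} and Flavi \cite{Fl2} on tight decompositions, and Neumann's argument on equiangular lines \cite{LS}. The spaces of cubics and the bundles that describe the components were found in \cite{KKR}, but we use no result of that paper.

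Section \ref{general} proves the criterion and Section \ref{cube} deduces Theorem \ref{ternary}. Section \ref{square} finds the three families in the quaternary case. Section \ref{global} describes them globally and completes the proof of Theorem \ref{main}.

\section{Apolar schemes of minimal length to a power of a quadric}\label{general}

\subsection{The isotropy criterion}
Take $q=\sum x_i^2$, $q^{-1}=\sum y_i^2$, $Q=\{q^{-1}=0\}$ and $\g=\mathfrak{so}_{n+1}$. Let $\int$ denote the average over the real unit sphere. The bilinear form $\langle g,h\rangle=\int gh$ is invariant and nondegenerate on each $T_d$. We recall that $T_d$ is the orthogonal direct sum of $q^{-1}T_{d-2}$ and the space of harmonic forms.

By invariance, $\int(x\cdot y)^{2r}dy$ is a nonzero multiple of $q^r$. So $g\in T_d$ is apolar to $q^r$ exactly when $\int gh=0$ for all $h\in T_{2r-d}$. Hence $(q^r)^\perp_r=0$, and $H$ is the space of harmonic forms of degree $r+1$.

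Let $\Gamma$ be apolar of length $N=\dim T_r$, and let $\ell$ be a linear form with no zero on $\Gamma$. As $I_{\Gamma,r}=0$, the map $g\mapsto g/\ell^r$ identifies $T_r$ with $H^0(\oo_\Gamma)$. Thus $T_{r+1}=I_{\Gamma,r+1}\oplus\ell T_r$, and the orthogonal complement
$$U_\Gamma=I_{\Gamma,r+1}^\perp\subset H$$
has dimension $\dim T_r-\dim T_{r-1}$. From now on $U$ denotes a subspace of $H$ of this dimension, and we view $\VAPS(q^r,N)$ as the closure of the set of all $U_\Gamma$. We call $U$ \emph{isotropic} if $\langle Xu,v\rangle=0$ for all $X\in\g$ and $u,v\in U$.

\begin{proposition}\label{criterion}
Let $I=U^\perp\subset H$ and $0\ne\ell\in T_1$. Then $U=U_\Gamma$ for an apolar scheme $\Gamma$ of length $N$ disjoint from $\{\ell=0\}$ if and only if $U$ is isotropic and $I\cap\ell T_r=0$.
\end{proposition}

\begin{proof}
Either condition gives $T_{r+1}=I\oplus\ell T_r$. For $y\in T_1$ we can therefore define $M_y\colon T_r\to T_r$ by $yg\equiv\ell M_yg \bmod I$. Note that $M_\ell=1$.

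Let $y^*\colon T_{r+1}\to T_r$ be adjoint to multiplication by $y$, and let $\partial_y$ be the derivative in the direction dual to $y$. With $c=1/(2r+n+1)$ we have
\begin{equation}\label{adjoint}
y^*(q^{-1}g)=yg\quad(g\in T_{r-1}),\qquad y^*u=c\,\partial_yu\quad(u\in H).
\end{equation}
The second formula holds because $yu-cq^{-1}\partial_yu$ is harmonic. For $y,z\in T_1$ consider the skew form on $T_{r+1}$ given by
$$\omega_{y,z}(u,v)=\langle y^*u,z^*v\rangle-\langle z^*u,y^*v\rangle=\langle zy^*u-yz^*u,v\rangle.$$
By \eqref{adjoint} its kernel contains $q^{-1}T_{r-1}$, and on $H$ it equals $c\langle(z\partial_y-y\partial_z)u,v\rangle$. The operators $z\partial_y-y\partial_z$ span $\g$. So $U$ is isotropic if and only if all $\omega_{y,z}$ vanish on $\widehat U=U\oplus q^{-1}T_{r-1}$.

Now $\widehat U$ is the orthogonal complement of $I$ in $T_{r+1}$. Hence $\ell^*\colon\widehat U\to T_r$ is bijective, and $y^*=M_y^t\ell^*$ on $\widehat U$. Isotropy therefore means that $M_zM_y^t=M_yM_z^t$ for all $y,z$. Taking $z=\ell$ first, we see that \emph{$U$ is isotropic if and only if the $M_y$ are symmetric and commute}.

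If $U=U_\Gamma$, then $M_y$ is multiplication by $y/\ell$ on $H^0(\oo_\Gamma)$, so the $M_y$ commute. They are symmetric because $hM_yg-gM_yh$ lies in $I_{\Gamma,2r}$, and so has integral zero.

Conversely, suppose that the $M_y$ commute, and define $\epsilon\colon T\to T_r$ by $\epsilon(g)=g(M_{y_0},\dots,M_{y_n})\ell^r$. This is the identity on $T_r$, since $M_y(\ell g)=yg$ for $g\in T_{r-1}$. Its kernel is thus an ideal of colength $N$ containing $\ell-1$, and it defines a scheme $\Gamma$ of length $N$ in the chart $\ell=1$. The forms $yg-\ell M_yg$ span $I$ and are killed by $\epsilon$. Since $T_d=(I)_d+\ell^{d-r}T_r$ for $d\ge r$, it follows that $I_\Gamma=(I)\subset(q^r)^\perp$.
\end{proof}

\subsection{Apolar schemes and the inverse quadric}
From now on $(n,r)$ is $(2,3)$ or $(3,2)$, so that $N=10$ and $\dim U$ is $4$ or $6$.

\begin{lemma}\label{meets}
Every apolar scheme $\Gamma$ of length ten meets $Q$.
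\end{lemma}

\begin{proof}
For a vector $a$ with $a\cdot a=1$, define $R_a\in T_r$ by $\langle R_a,g\rangle=g(a)$. It is invariant under the stabilizer of $a$, so it is a polynomial in $z=a\cdot y$ and $q^{-1}$. For $n=2$ the averages of $z^2,z^4,z^6$ are $\frac13,\frac15,\frac17$, and for $n=3$ those of $z^2,z^4$ are $\frac14,\frac18$. This gives
$$R_a=\tfrac52z(7z^2-3q^{-1})\quad(n=2),\qquad R_a=2(6z^2-q^{-1})\quad(n=3).$$
In both cases $R_a(a)=10$.

Suppose that $\Gamma$ misses $Q$, and let $[a]\in\Gamma$. Evaluation at $a$ is a common eigenvector of the transposes of the $M_y$. These operators are symmetric, so $R_a\in H^0(\oo_\Gamma)$ is killed by the maximal ideal of $[a]$. Hence $R_a$ vanishes at the other points of $\Gamma$. As $R_a(a)\neq0$, the scheme is also reduced at $[a]$. So $\Gamma$ consists of ten points $[a_i]$, and the $R_{a_i}$ form an orthogonal basis of $T_r$ with $\langle R_{a_i},R_{a_i}\rangle=10$.

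Let $n=2$. Expanding $g=(a_1\cdot y)q^{-1}$ in this basis gives $\sum_i(a_1\cdot a_i)^2=10\langle g,g\rangle=\frac{10}3$. This is impossible, since each term is $1$, $0$ or $\frac37$.

Let $n=3$. The matrix $(a_i\cdot a_j)$ has rank at most four and equals $1+A/\sqrt6$, where $A$ is an integer $10\times10$ matrix. Then $-\sqrt6$ is an eigenvalue of $A$ of multiplicity at least six, and so is its conjugate $\sqrt6$. This is again impossible.
\end{proof}

The group $G=SL_2$, respectively $SL_2\times SL_2$, acts on $Q=\PP^1$, respectively $\PP^1\times\PP^1$. Restriction to $Q$ identifies $H$ with the polynomials of degree at most $8$ in $t$, respectively of bidegree at most $(3,3)$ in $s,t$. By invariance, $t^i$ pairs nontrivially only with $t^{8-i}$, and $s^it^j$ only with $s^{3-i}t^{3-j}$.

Let $F^k_p\subset H$ be the space of sections vanishing to order at least $k$ at $p\in Q$. We omit $p$ when it is the origin, so $F^k$ is spanned by the monomials of degree at least $k$. We have
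\begin{equation}\label{filtration}
(F^k)^\perp=F^{2r+3-k},\qquad \g F^k\subset F^{k-1}.
\end{equation}
In particular $F^{r+2}$ is isotropic.

\begin{corollary}\label{reduction}\leavevmode
\begin{enumerate}
\item An irreducible family of isotropic subspaces that has $F^{r+2}$ as a member lies in $\VAPS(q^r,10)$.
\item Each $U_\Gamma$ has a $G$-translate $U$ which contains the monomial of top degree, and for which the coefficients of the monomials of degree at least $r+2$ form a basis of $U^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
We first show that $H\cap\ell T_r=F_p^{r+2}$ if $\{\ell=0\}$ is tangent to $Q$ at $p$. We may take $p$ to be the origin. Then $T_1$ has a basis restricting to $1,t,t^2$, or to $1,s,t,st$, whose last member is $\ell$. Give these variables the weights $0,1,2$, or $0,1,1,2$. The subspace $H$ is graded, and a monomial of degree $r+1$ and weight at least $r+2$ is divisible by $\ell$. So $F^{r+2}\subset H\cap\ell T_r$. By \eqref{adjoint}, $\ell^*$ is injective on $q^{-1}T_{r-1}$, which means that $H+\ell T_r=T_{r+1}$. Hence $H\cap\ell T_r$ has dimension $4$ or $6$, as does $F^{r+2}$.

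Now take for $\ell$ the tangent hyperplane at $\infty$, respectively $(\infty,\infty)$. Then $H\cap\ell T_r$ is spanned by the monomials of degree at most $r$. So $U^\perp\cap\ell T_r=0$ is exactly the basis condition in (2). This condition is open and holds for $U=F^{r+2}$, so (1) follows from Proposition \ref{criterion}.

For (2), choose $p\in\Gamma\cap Q$, and a general $p'\in Q$, whose tangent hyperplane misses $\Gamma$. Move $p$ to the origin and $p'$ to infinity. Then the basis condition holds, and $U^\perp\subset F^1$ gives $U\supset F^{2r+2}$.
\end{proof}

\section{The cube of a ternary quadric}\label{cube}

\begin{proof}[Proof of Theorem \ref{ternary}]
Let $U$ be isotropic with $t^8\in U$, and let $\Sigma$ be the set of the four orders of vanishing at $t=0$ of elements of $U$. The span of the $t^i$ with $i\in\Sigma$ is a limit of torus translates of $U$, so it is isotropic. Hence no two distinct elements of $\Sigma$ have sum $7$, $8$ or $9$.

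As $8\in\Sigma$, we have $0,1\notin\Sigma$. At most one of $3,4,5$ lies in $\Sigma$, so at least two of $2,6,7$ do. These must be $6$ and $7$, which excludes $2$ and $3$. Therefore
$$F^6\subset U\subset F^4.$$
Conversely, all members of this pencil are isotropic, because $\g F^6\subset(F^4)^\perp$ and the forms are skew. One member is $F^5$. By Corollary \ref{reduction}, $\VAPS(q^3,10)$ is the union of the $G$-translates of the pencil.

The Pl\"ucker vector $t^5\wedge t^6\wedge t^7\wedge t^8$ of $F^5$ is a highest weight vector of weight $2+4+6+8=20$. Its orbit is therefore a rational normal curve of degree $20$. Applying $\partial_t$ to it gives $5t^4\wedge t^6\wedge t^7\wedge t^8$, so the pencil is the tangent line at $F^5$.
\end{proof}

\section{The square of a quaternary quadric: three families at a point}\label{square}

\subsection{The six skew forms}
Write elements of $H$ as $\sum\binom3i\binom3jc_{ij}s^it^j$. On $F^2$ we use the coordinate $c_{33}$ together with
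\begin{align*}
(k_0,k_1,k_2)&=(2c_{20},3c_{11},2c_{02}),&(w_0,w_1,w_2,w_3)&=(c_{30},3c_{21},3c_{12},c_{03}),\\
(m_0,m_1,m_2)&=(c_{13},2c_{22},c_{31}),&(n_0,n_1)&=(c_{23},c_{32}).
\end{align*}
Exchanging $s$ and $t$ reverses each of these four lists.

\begin{lemma}\label{forms}
The restrictions to $F^2$ of the forms $\langle Xu,v\rangle$, $X\in\g$, are the linear combinations of the following six forms, where $j=0,1$:
\begin{align*}
\alpha_j&=w_j\wedge m_0+w_{j+1}\wedge m_1+w_{j+2}\wedge m_2-k_j\wedge n_0-k_{j+1}\wedge n_1,\\
\beta&=k_0\wedge m_0+k_1\wedge m_1+k_2\wedge m_2,\\
\beta'&=w_0\wedge w_3+\tfrac13w_1\wedge w_2-k_0\wedge m_0+k_2\wedge m_2,\\
\gamma_j&=3k_0\wedge w_{j+2}+4k_1\wedge w_{j+1}+3k_2\wedge w_j.
\end{align*}
Up to scalars, $\alpha_0$ and $\alpha_1$ come from $\partial_s$ and $\partial_t$.
\end{lemma}

\begin{proof}
The invariant form on cubics $\sum\binom3ic_is^i$ is $\omega=c_0\wedge c_3-3c_1\wedge c_2$, and the pairing on $H$ is a multiple of $\omega\otimes\omega$. For $X$ in the standard basis of $\mathfrak{sl}_2$, the quadratic forms $\omega(Xc,c)$ are multiples of $c_0c_2-c_1^2$, $c_0c_3-c_1c_2$ and $c_1c_3-c_2^2$, the last one for $X=\partial_s$. Put
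$$[i,l]=c_{i0}\wedge c_{l3}-3c_{i1}\wedge c_{l2}+3c_{i2}\wedge c_{l1}-c_{i3}\wedge c_{l0}.$$
The first factor of $\g$ then gives the forms $[0,2]-[1,1]$, $[0,3]-[1,2]$ and $[1,3]-[2,2]$. Setting $c_{00}=c_{10}=c_{01}=0$ turns them into $\frac16\gamma_1$, $\frac12\beta+\beta'$ and $\alpha_0$. By symmetry the second factor gives $\frac16\gamma_0$, $\frac12\beta-\beta'$ and $\alpha_1$.
\end{proof}

\subsection{The three families}
Let $B\subset G$ be the stabilizer of the origin $p$. It preserves the $F^k$ and the spaces
$$K_3=\langle s^3t,s^3t^2,s^3t^3\rangle,\quad K_6=K_3+\langle s^3,s^2t^2,s^2t^3\rangle,\quad K_9=K_6+\langle s^2,s^2t,st^3\rangle.$$
Define closed $B$-stable subsets of $\GG(6,H)$ by
\begin{align*}
V_p(0)&=\{U\text{ isotropic}: F^5\subset U\subset F^3\},\\
V_p(1)&=\{U\text{ isotropic}: U\subset K_9,\ \dim(U\cap K_6)\ge5\},
\end{align*}
and obtain $V_p(2)$ from $V_p(1)$ by exchanging $s$ and $t$. Each of the three has $F^4$ as a member.

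\begin{proposition}\label{trichotomy}
Every $U_\Gamma$ has a $G$-translate in $V_p(0)$, $V_p(1)$ or $V_p(2)$.
\end{proposition}

\begin{proof}
Take $U$ as in Corollary \ref{reduction}(2). Since $s^3t^3\in U$ and $\g s^3t^3=F^5$, isotropy gives $U\subset F^2$. We restrict all coordinates to $U$. Then the six forms of Lemma \ref{forms} vanish, and $m_0,m_1,m_2,n_0,n_1,c_{33}$ is a basis of $U^*$. Let $v_0,v_1\in U$ be the vectors of the dual basis that correspond to $n_0,n_1$.

By Cartan's lemma, $\beta=0$ implies that the $k_j$ are combinations of the $m_i$. So they vanish on $v_0$ and $v_1$. Contracting $\alpha_j$ with $v_l$ gives
$$k_{j+l}=-\sum_{i=0}^2w_{i+j}(v_l)\,m_i.$$
Comparing the two expressions for $k_1$, we find numbers $z_0,\dots,z_4$ with $w_i(v_l)=z_{i+l}$. Thus $k=-Zm$ for the Hankel matrix $Z=(z_{i+j})_{0\le i,j\le2}$. Contracting $\gamma_j$ with $v_l$ gives $3z_{i+2}k_0+4z_{i+1}k_1+3z_ik_2=0$ for $i=0,1,2$, that is,
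$$ZJZ=0,\qquad J=\begin{pmatrix}0&0&3\\0&4&0\\3&0&0\end{pmatrix}.$$
The image of $Z$ is isotropic for the nondegenerate form $J$, so $Z$ has rank at most one. Write $Z=(u_iu_j)$. The Hankel condition is $u_0u_2=u_1^2$, and isotropy is $6u_0u_2+4u_1^2=0$. Hence $u_1=u_0u_2=0$. So either $Z=0$, or only $z_0$ is nonzero, or only $z_4$ is nonzero.

If $Z=0$, then $k=0$ and $v_0,v_1\in F^5$. Hence $U\in V_p(0)$.

Suppose that only $z_0$ is nonzero, so that $k_1=k_2=0$ and $k_0=-z_0m_0$. Contracting $\beta'$ with $v_0$ gives $w_3=0$. The equations $\gamma_0=\beta'=\alpha_1=0$ become
$$m_0\wedge w_2=0,\qquad w_1\wedge w_2=0,\qquad w_1\wedge m_0+w_2\wedge m_1=0.$$
If $w_2\ne0$, the first two make $w_1$ and $w_2$ multiples of $m_0$, which contradicts the third. So $w_2=0$, and $w_1$ is a multiple of $m_0$. Now $K_9$ is cut out in $F^2$ by $k_1,k_2,w_2,w_3$, and $K_6$ is cut out in $K_9$ by $k_0,w_1,m_0$. Hence $U\in V_p(1)$.

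The last case is symmetric and gives $U\in V_p(2)$.
\end{proof}

\section{The components and their degrees}\label{global}

Set $V(i)=G\cdot V_p(i)$. These sets are closed, since $G/B=Q$ is complete.

We use the same letter for a $B$-module and its homogeneous bundle on $Q$. Let $a,b$ be the classes of $\oo(1,0)$ and $\oo(0,1)$ in rational cohomology, and put $\sigma=a+b$ and $\delta=a-b$. The parameters $s$ and $t$ span the summands $\oo(-2,0)$ and $\oo(0,-2)$ of $\Omega_Q$. So the subquotient of $H$ spanned by $s^it^j$ is
\begin{equation}\label{weights}
\oo(3-2i,3-2j).
\end{equation}
The Lie algebra $\mathfrak b$ of $B$ is spanned by $e_s=3s-s^2\partial_s$, $h_s=2s\partial_s-3$ and their analogues $e_t,h_t$. We write $L=-c_1(U)$ for the Pl\"ucker class.

\subsection{The main component}
We have $P^k_Q(3,3)=H/F^{k+1}$, so \eqref{filtration} gives $P^1_Q(3,3)^*=F^5$ and $\mathcal E=F^3/F^5$. On $F^3$ only the forms $\alpha_0,\alpha_1,\beta'$ survive, and they involve only the coordinates $w_i,m_i$ of $\mathcal E$. We get a map $\g\to\wedge^2\mathcal E^*$ of rank three. Its kernel is $\langle e_s,e_t,h_s+h_t\rangle$, because these operators send $F^3$ into $F^4=(F^3)^\perp$.

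The map $\g\otimes F^6\to F^5$ is onto, and the annihilator of $F^6$ is $\langle e_s,e_t,h_s-h_t\rangle$. Changing the sign on the second factor of $\g$ is $G$-equivariant, and so gives
$$\g/\langle e_s,e_t,h_s+h_t\rangle\simeq F^5\otimes(F^6)^*=(P^1_Q)^*.$$
The skew forms thus define a section of $\pi^*P^1_Q\otimes\wedge^2\U^*$ on $\GG(3,\mathcal E)$. Its zero scheme $\V_{22}$ parameterizes the pairs $(p',U)$ with $U$ isotropic and $F^5_{p'}\subset U\subset F^3_{p'}$.

\begin{lemma}\label{bijective}
The projection $\V_{22}\to\GG(6,H)$ is injective with image $V(0)$. It is not an immersion.
\end{lemma}

\begin{proof}
A general member of $F^5=s^2t^2\langle s,t,st\rangle$ has multiplicity at most two at any given point $p'\ne p$. So $F^5\not\subset F^3_{p'}$, which proves injectivity. On the other hand, $\g F^5\subset F^4$ and $\g F^4\subset F^3$. So we can move $p$ to first order while keeping $U=F^4$ fixed, and this is a tangent vector to $\V_{22}$ in the kernel of the projection.
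\end{proof}

We now parameterize $\V_{22}$ by a family of quadric surfaces. Let $M=F^4/F^5$ and $W=F^3/F^4$, with coordinates $m_i$ and $w_i$. The form $\beta'$ is a $B$-invariant symplectic form on $W$. To a line $\mu=[\mu_0:\mu_1:\mu_2]$ in $M$ attach the plane
$$N_\mu=\Big\{w\in W:\ \sum\mu_iw_i=\sum\mu_iw_{i+1}=0\Big\},$$
which is the orthogonal of $\mu$ for $\alpha_0$ and $\alpha_1$. Wedging its two equations with $\beta'$ shows that $N_\mu$ is Lagrangian exactly when $\mu$ lies on the conic
$$3\mu_1^2=2\mu_0\mu_2.$$
Let $D\to Q$ be the bundle of these smooth conics. On $D$, let $\mathcal A$ be the preimage of $N_\mu$ in $\mathcal E/\mu$, a bundle of rank four. The forms coming from $\mathfrak b$ vanish on $\mathcal A$, and $\alpha_0,\alpha_1$ descend to it. As $\g/\mathfrak b=T_Q$, we obtain a map $\alpha\colon\wedge^2\mathcal A\to\Omega_Q$. Let $Y\subset\GG(2,\mathcal A)$ be the locus of planes on which $\alpha$ vanishes.

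\begin{lemma}\label{quadrics}
The map $\alpha$ is onto, and the fibers of $Y\to D$ are integral quadric surfaces. The induced map $Y\to V(0)$ is surjective and birational. In particular, $V(0)$ is irreducible of dimension five.
\end{lemma}

\begin{proof}
Regard $M$ as the space of binary quadrics and $W$ as dual to the binary cubics. Then $N_\mu^*$ is the space of cubics modulo multiples of $\mu$. On $\mathcal A=N_\mu\oplus M/\mu$, a nonzero combination of $\alpha_0$ and $\alpha_1$ is given by the map $M/\mu\to N_\mu^*$ of multiplication by a nonzero linear form. This map is never zero, and it is bijective if the linear form does not divide $\mu$. So $\alpha$ is onto, and each fiber of $Y$ is a hyperplane section of the smooth quadric threefold $LG(2,4)$. Such a section is integral, so $Y$ is integral of dimension five.

Let $U\in V_p(0)$ and $\Lambda=U/F^5$. The image $\overline\Lambda$ of $\Lambda$ in $W$ is isotropic for $\beta'$, and it lies in $N_\mu$ for every line $\mu\subset\Lambda\cap M$. If $\dim\overline\Lambda=2$, then $\mu=\Lambda\cap M$ is a line and $N_\mu=\overline\Lambda$. So $\mu$ is on the conic, and $U$ has exactly one preimage in $Y$. This case is open, and it occurs for $\Lambda=\mu\oplus N_\mu$. If $\dim\overline\Lambda<2$, then $\PP(\Lambda\cap M)$ contains a line and so meets the conic. Again $U$ has a preimage.
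\end{proof}

\begin{proposition}\label{maindegree}
The degree of $V(0)$ is $31944$, and the scheme $\V_{22}$ is integral.
\end{proposition}

\begin{proof}
Define a class $\zeta$ on $D$ by $c_1(\mu)=-\sigma-2\zeta$. It has degree one on the conics. By \eqref{weights}, $M(1,1)$ has Chern roots $0,\pm2\delta$. The equation of $D$ is a nondegenerate quadratic form on this bundle with values in $\oo$, and $\mu(1,1)$ is isotropic. So the roots are also $0,\pm2\zeta$. Hence $\zeta^2=\delta^2$, and on $D$ we have
$$\sigma^3=\sigma\zeta^2=0,\qquad\sigma^2\zeta=2,\qquad\zeta^3=-2.$$

The equations of $N_\mu$ give $W/N_\mu\simeq\Omega_Q\otimes\mu^*$. Since $N_\mu$ is Lagrangian, $N_\mu\simeq T_Q\otimes\mu$. The roots of $T_Q$ are $\sigma\pm\delta$, so we find the following Chern roots:
$$\mathcal A:\ -2\zeta\pm\delta,\ -\sigma,\ -\sigma+2\zeta;\qquad\quad
\ker\alpha:\ -4\zeta,\ -2\sigma+2\zeta,\ -\sigma-2\zeta\pm\delta.$$

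Let $\xi$ be the hyperplane class on the bundle $\PP(\ker\alpha)$ of lines, and set $\theta=\xi-\sigma-\zeta$. In this bundle $Y$ is cut out by the Pl\"ucker quadric, which has values in $\det\mathcal A$. Since $c_1(F^5)=-7\sigma$, we get
$$[Y]=2\theta,\qquad L=7\sigma+(\sigma+2\zeta)+\xi=\theta+\kappa,\quad\text{where }\kappa=9\sigma+3\zeta.$$
The projective bundle relation is $\theta(\theta-2\zeta)\big(\theta^2-(\sigma-3\zeta)^2\big)=0$. So $\theta^3,\theta^4,\theta^5,\theta^6$ push forward to $1,\,2\zeta,\,\rho,\,2\zeta\rho$ on $D$, where $\rho=4\zeta^2+(\sigma-3\zeta)^2$. The intersection numbers above give $\kappa^3=1404$, $\kappa^2\zeta=144$, $\kappa\rho=-180$ and $\zeta\rho=-24$. Therefore
\begin{align*}
\deg V(0)=2\theta(\theta+\kappa)^5&=2\,(10\kappa^3+20\kappa^2\zeta+5\kappa\rho+2\zeta\rho)\\
&=2\,(14040+2880-900-48)=31944.
\end{align*}

Over a point of $Q$ the same formulas give $\deg V_p(0)=2\theta(\theta+3\zeta)^3=2(2+9)=22$. The fiber of $\V_{22}$ is the zero scheme of a section of $3\wedge^2\U^*$ on $\GG(3,7)$, and it has the expected dimension three. So it is Cohen--Macaulay, and its degree is that of a general such zero scheme, which is $22$ \cite{Mu}. It is thus generically reduced, hence reduced, and so is $\V_{22}$.
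\end{proof}

The morphism $\V_{22}\to V(0)$ is now finite and birational, and by Lemma \ref{bijective} it is not an isomorphism. So $V(0)$ is not normal. The two varieties are not abstractly isomorphic either. Indeed, a finite birational endomorphism $\phi$ of a variety is an automorphism, because the sheaves $\phi^k_*\oo$ form an ascending chain inside the normalization of $\oo$.

\subsection{The special components}
On $K_9$ the forms of Lemma \ref{forms} reduce to
$$\varphi:=\alpha_0=w_0\wedge m_0+w_1\wedge m_1+n_0\wedge k_0,\qquad\alpha_1=w_1\wedge m_0,\qquad\beta=k_0\wedge m_0.$$
The kernel of $\varphi$ is $K_3$, so $E=K_9/K_3$ is symplectic, with Lagrangian subspace $K_6/K_3$. A six-dimensional space on which $\varphi$ vanishes must contain $K_3$. The forms $\alpha_1$ and $\beta$ have $K_6$ in their kernels, so they vanish on any $U$ with $\dim(U\cap K_6)\ge5$. Putting $\Lambda=U/K_3$, we obtain
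$$V_p(1)=\{\Lambda\in LG_\varphi(3,E):\ \dim(\Lambda\cap K_6/K_3)\ge2\}.$$
This Schubert variety is the closure of the set of graphs of symmetric $3\times3$ matrices of rank at most one, which is the cone over the Veronese surface. Hence $\widetilde V(1)=G\times^BV_p(1)$ is an irreducible normal fivefold.

\begin{proposition}\label{special}
The variety $\widetilde V(1)$ is the degeneracy locus of Theorem \ref{main}(2), and $L=12a+3b+c_1(\U^*)$ on it. The map $\widetilde V(1)\to V(1)$ is finite and birational, but not injective.
\end{proposition}

\begin{proof}
The form $\varphi$ is preserved by $e_t$ and rescaled by the torus, but it is not preserved by $e_s$. We correct this without changing the action on $V_p(1)$. For $u\in E$, the only coordinates of $e_su$ that can be nonzero are
$$(w_0,n_0)=\big(\tfrac32k_0(u),\,2m_0(u)\big).$$
Define $e'_s$ by replacing both coefficients with $\frac74$. It has the same torus weight as $e_s$, and $e_s'e_t=e_te_s'=0$. So replacing $e_s$ with $e_s'$ gives a second action of $B$ on $E$. As $\varphi(e_s'u,v)$ is symmetric, this action preserves $\varphi$ up to a character.

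The difference $\nu=e_s'-e_s$ is nilpotent, commutes with $e_s$, and satisfies $\varphi(\nu u,v)=\frac14\beta(u,v)$. Hence $\nu\Lambda\subset\Lambda$ for every $\Lambda\in V_p(1)$. The two actions therefore agree on $V_p(1)$ and on its line bundle $\det\Lambda$.

Let $E_6$ be the bundle of the second action, twisted by $\oo(1,0)$. By \eqref{weights}, $\varphi$ is a symplectic form on $E_6$ with values in $\oo$. The filtration $\langle s^3\rangle\subset\langle s^3,s^2,s^2t,s^2t^2,s^2t^3\rangle\subset E$ gives the quotients $\oo(-2,3)$, $4\oo$, $\oo(2,-3)$. It does not split, since $E_6$ restricts to $2\oo(-1)\oplus2\oo\oplus2\oo(1)$ on the line $t=0$. The submodule $K_6/K_3=\langle s^3\rangle\oplus\langle s^2t^2,s^2t^3\rangle$ gives $V_3=\oo(-2,3)\oplus2\oo(0,-2)$. So $\widetilde V(1)$ is the stated locus. The formula for $L$ follows from $\det K_3=\oo(-9,-3)$ and $\det\Lambda=(\det\U)(-3,0)$.

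Suppose that $U\in V_p(1)$ also belongs to the translated family at a point $p'\ne p$. Since $K_3\subset U\subset K_9$, the line $s=0$ is the only base line of $U$ in its ruling. So $p'$ lies on this line. The spaces $K_3$ at $p$ and at $p'$ together span all multiples of $s^3$, and hence $s^3\in U$. This closed condition fails for $F^4$, so the map is birational.

Contracting $\varphi$ with $s^3$ shows that $m_0=0$ on such a $U$. So $U$ is spanned by the multiples of $s^3$ and by $s^2C$, where $C$ is a pencil of cubics in $t$. The condition on $K_6$ at $p'$ says that a member of $C$ has a double root at $p'$. This leaves finitely many $p'$, so the map is finite. For $C=\langle t,t^3\rangle$, the space $U$ belongs to the families at both $(0,0)$ and $(0,\infty)$.
\end{proof}

Thus $\widetilde V(1)$ is the normalization of $V(1)$, and $V(1)$ is not normal. In particular, $V(1)$ is not isomorphic to any bundle of Veronese cones over $Q$.

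\begin{proposition}\label{specialdegree}
The degree of $V(1)$ is $3536$.
\end{proposition}

\begin{proof}
On the bundle of planes $\Pi\subset V_3$, put $\eta=c_1(V_3/\Pi)$. The Lagrangian spaces $\Lambda\supset\Pi$ form the $\PP^1$-bundle $\PP(\Pi^\perp/\Pi)$, which maps birationally onto $\widetilde V(1)$. The roots of $\Pi^\perp/\Pi$ are $\pm\eta$, so $\xi=-c_1(\Lambda/\Pi)$ satisfies $(\xi+\eta)^2=2\eta(\xi+\eta)$. Moreover
$$L=L_0+\xi+\eta,\qquad L_0=12a+3b-c_1(V_3)=14a+4b.$$
The classes $\eta^2,\eta^3,\eta^4$ push forward on $Q$ to $1$, to $c_1(V_3)=-2a-b$, and to $c_1(V_3)^2-c_2(V_3)=4-8$. Hence
\[
L^5=40L_0^2\eta^2+40L_0\eta^3+16\eta^4=40\cdot112-40\cdot22-16\cdot4=3536.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $V(i)$ is a closed irreducible five-dimensional family of isotropic subspaces with $F^4$ as a member. By Corollary \ref{reduction}(1) and Proposition \ref{trichotomy},
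$$\VAPS(q^2,10)=V(0)\cup V(1)\cup V(2).$$
Every member of $V(2)$ has a base line $t=\text{const}$. The space $K_6$ has none, and it belongs to both $V(0)$ and $V(1)$. So $V(2)$ differs from $V(0)$ and $V(1)$, and by symmetry $V(1)\ne V(0)$. The remaining assertions are Lemmas \ref{bijective} and \ref{quadrics}, Propositions \ref{maindegree}, \ref{special} and \ref{specialdegree}, and the observations on normality that follow them.
\end{proof}

\begin{remark}\label{check}
The following comments on the degrees are not needed for the proof. The degree of $V(0)$ can also be found by torus localization on the fibers of $\GG(3,\mathcal E)$. Only the five monomial members of $V_p(0)$ contribute, and the push-forward of $L^5$ to $Q$ is
$$\frac{8\sigma(10\sigma)^5}{(\sigma^2-9\delta^2)(\sigma^2-25\delta^2)}+\sum_{d=\pm\delta}\left(\frac{(9\sigma+5d)^5}{d(5d-\sigma)(\sigma-d)}+\frac{(8\sigma+6d)^5}{2d(d-\sigma)(3d-\sigma)}\right).$$
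This rational function equals $17314\sigma^2+1342\delta^2$. With $\sigma^2=2$ and $\delta^2=-2$ it gives $31944$ again. For $V(1)$, the computation in \cite[\S6.2]{KKR} uses a Pl\"ucker class with coefficients $(7,3)$ on the base, where Proposition \ref{special} gives $(12,3)$.
\end{remark}

\end{document}
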